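\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\odim}{odim}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\nn}{nn}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\poly}{poly}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\title{Clustering via Preprocessing in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can a large metric space $M$ be preprocessed so that any subset $Q$ can later be clustered, with centers from $M$, in time that barely depends on $|M|$? Kopelowitz and Krauthgamer showed that it can when $M$ has bounded doubling dimension. We show that no bound on the dimension is needed.

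For $m$ points in a Euclidean space of any dimension, we give a data structure of size $m^{O(1/\eps^2)}$. Given $n$ of the points, it lists a set of centers that can replace all of $M$ while increasing no distance to a query point by more than a factor $1+\eps$. The query takes deterministic time $(n/\eps)^{O(1/\eps^2)}$, independent of $m$, the dimension and the aspect ratio. One list serves $p$-center, $p$-median and every other monotone objective, for all $p$. The exponent $1/\eps^2$ is optimal up to a constant factor. Polynomial space and $\poly(n)$ query time extend to every \emph{stable} family of metrics, including $L_r$ for all finite $r\ge1$ and minor-free graphs.
\end{abstract}

\section{Introduction}

Many clustering tasks draw their input, again and again, from one large and fixed collection. A user selects a few documents from a corpus, say, and wants them summarized by $p$ documents of the same corpus. Formally, there is a metric space $(M,d)$ of $m$ points, and a query is a set $Q\subseteq M$ of $n$ points. The answer is a set $C\subseteq M$ of $p$ centers. The \emph{$p$-median} problem minimizes $\med(Q,C)=\sum_{q\in Q}d(q,C)$, and the \emph{$p$-center} problem minimizes $\max_{q\in Q}d(q,C)$.

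Kopelowitz and Krauthgamer~\cite{KK12} proposed to preprocess $M$, so that a query takes time almost independent of $m$. They obtained $(1+\eps)$--approximations for both objectives, with query time exponential in $p$ times the doubling dimension of $M$. Collections of documents or images may well have doubling dimension $\Theta(\log m)$, and then these bounds are no better than trying all centers. Their reason for assuming low dimension was a lower bound for nearest neighbor search~\cite{KL04}. That bound, however, concerns black-box access to query points outside $M$. This leaves open which metrics actually benefit from preprocessing.

The difficulty is already visible for $1$-center in high-dimensional Euclidean space. We seek a point of $M$ in the intersection of $n$ balls. Each ball may exclude different candidates, so no small subset of $Q$ represents the query, and there are far too many sets $Q$ to tabulate.

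\subsection{Results}

We remove the dependence on $m$ for all objectives at once, by computing the following object.

\begin{definition}
A center $a'$ is an \emph{$\eps$-proxy} for a center $a$ on $Q$ if
\[
d(a',q)\le(1+\eps)\,d(a,q)\qquad\text{for all }q\in Q .
\]
A set $M'\subseteq M$ is an \emph{$\eps$-proxy set} for $Q$ if it contains an $\eps$-proxy for every $a\in M$.
\end{definition}

\begin{theorem}\label{thm:euclid}
Let $M$ be a set of $m$ points in $\ell_r$ of any dimension, where $1\le r\le2$, and let $0<\eps\le1/2$. Given its distance matrix, $M$ can be preprocessed in expected time and space $m^{O(1/\eps^2)}$, so that for every $Q\subseteq M$ of size $n$, an $\eps$-proxy set can be listed in deterministic time $(n/\eps)^{O(1/\eps^2)}$.
\end{theorem}

The exponent cannot be improved beyond a constant factor. Proxy sets in $\ell_2$ may need $(\eps^2n)^{\Omega(1/\eps^2)}$ points. Under a standard hypothesis, even a single $1$-center query needs time $n^{\Omega(1/\eps^2)}$ after polynomial preprocessing (Theorem~\ref{thm:lower}).

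In general metrics, proxy sets may need exponential size. The following condition rules this out. It is a finite, uniform version of the stability of Krivine and Maurey~\cite{KM81}.

\begin{definition}
A \emph{$\beta$-ladder} of length $k$ consists of points $a_1,\dots,a_k,x_1,\dots,x_k$ such that, for some $D>0$, their diameter is at most $D$ and
\[
d(a_i,x_j)\ge d(a_j,x_i)+\beta D\qquad\text{for all }i<j .
\]
A family of metrics is \emph{stable} if, for every $\beta>0$, the $\beta$-ladders in its members have bounded length.
\end{definition}

\begin{theorem}\label{thm:stable}
For every stable family and every $0<\eps\le1/2$ there is a constant $K$ with the following property. Every $m$-point metric in the family can be preprocessed in expected time and space $O(m^K)$, so that an $\eps$-proxy set for any $n$ of its points can be listed in deterministic time $O(n^K)$.

The following families are stable: metrics of bounded doubling dimension, subsets of $L_r$ for a fixed $1\le r<\infty$, and shortest-path metrics of weighted graphs that exclude a fixed minor.
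\end{theorem}

Table~\ref{tab} summarizes the consequences. Any polynomial-time offline algorithm, for any $p$, can be run on the proxy set, so its running time becomes independent of $m$. For $p$-median with fixed $p$, the query time is near-linear in every stable family. In Euclidean space we also allow $Q\not\subseteq M$ (Theorem~\ref{thm:free}), an extension suggested in~\cite{KK12} for their setting.

\begin{table}[htb]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Problem & Metrics & Space & Query time\\
\hline\hline
Proxy set (Thm.~\ref{thm:euclid}) & $\ell_r$, $1\le r\le 2$ & $m^{O(1/\eps^2)}$ & $(n/\eps)^{O(1/\eps^2)}$\\
Proxy set (Thm.~\ref{thm:stable}) & stable & $m^{O_\eps(1)}$ & $n^{O_\eps(1)}$\\
$p$-center (Cor.~\ref{cor:obj}) & $\ell_r$, $1\le r\le 2$ & $m^{O(1/\eps^2)}$ & $(n/\eps)^{O(p/\eps^2)}$\\
$p$-median (Thm.~\ref{thm:median}) & stable & $m^{O_\eps(1)}$ & $\tilde O(np)+f(p,\eps)$\\
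\hline
\end{tabular}
\caption{Bounds for $(1+\eps)$--approximation. No query time depends on $m$, the dimension of $\ell_r$, or the aspect ratio.}\label{tab}
\end{table}

Two limitations should be noted. Our space is polynomial, whereas that of~\cite{KK12} is linear for bounded doubling dimension. Also, we prove that stability is sufficient and do not claim that it is necessary.

\subsection{Techniques}

The net hierarchy of~\cite{KK12} searches for a center through balls of decreasing radius. We search through sets of decreasing \emph{online dimension}, a quantity from learning theory that is $O(1/\eps^2)$ in Euclidean space. Each set $V$ of candidate centers has a predicted distance to every point $x$. The candidates that are closer to $x$ than predicted form a set of smaller online dimension, and so do those that are noticeably farther.

If the center we wish to replace is closer than predicted to some query point, we branch on that point. This happens a bounded number of times, so all branches can be tabulated. Otherwise, any candidate that is never much farther than predicted will serve as a proxy. The main issue is to find one without scanning $V$.

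Our key step is a dichotomy that is decided during preprocessing, before $Q$ is known (Lemma~\ref{lem:dich}). Either $V$ contains a short list that has such a candidate for \emph{every} set of $n$ points, or $V$ is covered by a few sets of smaller online dimension. The two cases are the two sides of a zero-sum game, and sampling makes both of them small independently of $m$.

\subsection{Related Work}

For doubling and low-dimensional Euclidean metrics, near-linear offline approximation schemes for $p$-median are now known for all $p$~\cite{CFS21,CKSS26}. They extend to inputs in which only the clients, or only the centers, are doubling~\cite{DHP26}. These algorithms read all of $M$. Oh and Ahn~\cite{OA18} answer clustering queries given by boxes in fixed dimension.

In high dimension, the case of one query point outside $M$ is approximate nearest neighbor search, which has polynomial-space solutions~\cite{IM98,KOR00}. For Euclidean $1$-center queries, one nearest neighbor search gives factor $\sqrt2$~\cite{LYK11}. For Euclidean \emph{sum} objectives, one can also tabulate the best center of every small coreset, but this does not apply to $p$-center. To our knowledge, no $(1+\eps)$--approximation for high-dimensional $1$-center queries was known with polynomial space and query time $\poly(n,\log m)$.

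Proxy sets are a one-sided form of centroid sets~\cite{Mat00,CSS21}. The existence of small centroid sets is known in several metrics. Our contribution is to find them without looking at $M$. The short lists play the role of representative families~\cite{Mon85}. Ladder-like conditions were used for offline parameterized clustering in~\cite{ABB23}.

We borrow several tools. The prediction rule is Littlestone's~\cite{Lit88}, and the covering lemma follows~\cite{BPS09}. Online dimension is the sequential fat-shattering dimension of~\cite{RST15}. The sampling lemma is the symmetrization argument of~\cite{VC71,HW87}. The passage from trees to ladders is due to Shelah and Hodges (see~\cite{Hod97}), with a real-valued version in~\cite{DG22}. We prove the forms that we need.

\subsection{Preliminaries}

It is convenient to be slightly more general. There is a finite metric space $(U,d)$ with $|U|=m\ge2$, a nonempty set of centers $M\subseteq U$, and queries are nonempty subsets of $U$. Theorems~\ref{thm:euclid} and~\ref{thm:stable} are the case $U=M$, and we prove them for every $M\subseteq U$.

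As in~\cite{KK12}, a machine word holds a pointer or a distance. We store all pairwise distances and, for each $o\in U$, a nearest center $\nn(o)\in M$. The closed ball in $U$ is denoted $B(o,\rho)$, and $\tilde O$ hides factors $\log^{O(1)}n$.

\section{Our Data Structure}

We first solve a problem about tables of numbers. Let $F:A\times X\to[0,\Lambda]$ be a table with rows $A$ and columns $X$, and fix a margin $0<\gamma\le1\le\Lambda$.

\paragraph{Online Dimension.}
For $V\subseteq A$, define $\odim(V)$ as follows. The empty set has dimension $-1$, and every nonempty set has dimension at least $0$. For $\ell\ge0$, we have $\odim(V)\ge\ell+1$ if there are $x\in X$ and $t\in\R$ such that both
\begin{equation}\label{eq:split}
\{a\in V:F(a,x)\le t\}\qquad\text{and}\qquad\{a\in V:F(a,x)\ge t+\gamma\}
\end{equation}
have dimension at least $\ell$. This quantity is finite and monotone under inclusion. The online dimension of the table is $\odim(A)$.

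\begin{theorem}\label{thm:table}
Suppose $|A|,|X|,n\le m$. Suppose that $F$ has online dimension at most $L$ and its transpose has online dimension at most $L^*$, where $L,L^*\ge1$. Put $P=L^*+\log(\Lambda/\gamma)+2$. In expected time $m^{O(L)}P^{O(1)}$ one can build a data structure that, given $Q\subseteq X$ with $|Q|\le n$, lists a set $A'\subseteq A$ such that
\[
\forall a\in A\ \ \exists a'\in A'\ \ \forall x\in Q:\qquad F(a',x)<F(a,x)+7\gamma .
\]
A query takes deterministic time $(2nL)^{O(L)}P^{O(1)}$.
\end{theorem}

\paragraph{Predictions.}
For a nonempty $V\subseteq A$ and $x\in X$, let $h_V(x)$ be the least $t$ for which $\{a\in V:F(a,x)\le t\}$ has the same online dimension as $V$. Define
\[
V_x^-=\{a\in V:F(a,x)<h_V(x)\},\qquad V_x^+=\{a\in V:F(a,x)\ge h_V(x)+\gamma\}.
\]

\begin{lemma}\label{lem:drop}
Both $V_x^-$ and $V_x^+$ have smaller online dimension than $V$.
\end{lemma}
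\begin{proof}
For $V_x^-$ this is the minimality of $h_V(x)$. If $V_x^+$ had the dimension of $V$, then~\eqref{eq:split} with $t=h_V(x)$ would give $\odim(V)\ge\odim(V)+1$.
\end{proof}

\begin{lemma}\label{lem:cover}
For any $s$ columns there are at most $(2s+1)^L$ functions such that every row differs from one of them by less than $\gamma$ on all these columns.
\end{lemma}
\begin{proof}
Given a row $a$, start from $V=A$. While $a\in V_x^-$ or $a\in V_x^+$ for one of the $s$ columns $x$, replace $V$ by that set. By Lemma~\ref{lem:drop} there are at most $L$ steps. At the end, $h_V(x)\le F(a,x)<h_V(x)+\gamma$ on all $s$ columns. Each step has at most $2s$ choices, so there are at most $(2s+1)^L$ possible final sets $V$.
\end{proof}

\paragraph{Sampling.}
The next lemma is what keeps $\log m$ factors out of the query time.

\begin{lemma}\label{lem:sample}
Let $\mathcal G$ be a finite set of real functions on a finite set $Y$, and let $\sigma>0$ and $B,J\ge1$. Suppose that on any $s$ points, every $g\in\mathcal G$ differs by less than $\sigma$ from one of at most $B(2s+1)^J$ functions. Let $\mu$ be a distribution on $Y$, let $0<\eta\le1/8$, and put $J'=J+\log B$. For a suitable $s=O(\eta^{-1}J'\log(J'/\eta))$, with probability at least $1/2$, a sample of $s$ independent points from $\mu$ satisfies the following for all $g\in\mathcal G$.
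\begin{enumerate}
\item[(a)] If $\mu(g\ge2\sigma)\ge\eta$, then some sample point has $g\ge0$.
\item[(b)] If $\mu(g\ge0)\le\eta$, then fewer than $8\eta s$ sample points have $g\ge2\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose the sample fails for $g$, and draw a second sample of size $s$. If (a) failed, then with probability at least $1/2$ the second sample has at least $\eta s/2$ points with $g\ge2\sigma$, by Chebyshev's inequality. If (b) failed, then with probability at least $1/2$ it has at most $2\eta s$ points with $g\ge0$, by Markov's inequality.

Let $\hat g$ approximate $g$ on the $2s$ points, and let $u,v$ count the points with $\hat g\ge\sigma$ in the two samples. On these points, $g\ge2\sigma$ implies $\hat g\ge\sigma$, which implies $g\ge0$. So in both cases $\max(u,v)\ge4\min(u,v)$ and $\max(u,v)\ge\eta s/2$. Hence
\begin{equation}\label{eq:imb}
|u-v|\ge\tfrac35(u+v)\qquad\text{and}\qquad u+v\ge\eta s/2 .
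\end{equation}
Now fix the $2s$ points and their approximating functions, and swap the $i$-th points of the two samples independently at random, for each $i$. This preserves the joint distribution and the value $u+v$. By Hoeffding's inequality, a fixed $\hat g$ satisfies~\eqref{eq:imb} with probability at most $2e^{-0.09\eta s}$. The first sample therefore fails with probability at most $4B(4s+1)^Je^{-0.09\eta s}$, which is at most $1/2$ for the stated $s$.
\end{proof}

\paragraph{The Dichotomy.}

\begin{lemma}\label{lem:dich}
Every nonempty $V\subseteq A$ has at least one of the following.
\begin{enumerate}
\item[(i)] A \emph{cover}: a set $S\subseteq X$ of size $O(nL\log(2nL))$ with $V=\bigcup_{x\in S}V_x^+$.
\item[(ii)] A \emph{list}: a set $R\subseteq V$ of size $O(nP\log(nP))$ such that, for every $Q\subseteq X$ with $|Q|\le n$, some $a'\in R$ has $F(a',x)<h_V(x)+7\gamma$ for all $x\in Q$.
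\end{enumerate}
Given $h_V$, one of them can be found in expected time $\poly(m,L,P)$.
\end{lemma}
\begin{proof}
Write $h=h_V$ and $\eta=1/(8n)$. Call a pair $(a,x)\in V\times X$ \emph{bad} if $F(a,x)\ge h(x)+3\gamma$. By the minimax theorem, one of two cases holds.

\emph{Case 1: there is a distribution $\mu$ on $X$ such that every $a\in V$ forms a bad pair with probability at least $\eta$.} Consider the functions
\[
x\mapsto F(a,x)-h(x)-\gamma\qquad(a\in V).
\]
All rows are shifted by the same function, so Lemma~\ref{lem:cover} lets us apply Lemma~\ref{lem:sample}(a) with $\sigma=\gamma$, $J=L$ and $B=1$. The resulting sample $S$ contains, for each $a\in V$, a column with $F(a,x)\ge h(x)+\gamma$. Thus $S$ is a cover.

\emph{Case 2: there is a distribution $\nu$ on $V$ such that every $x\in X$ forms a bad pair with probability at most $\eta$.} Consider the functions
\[
a\mapsto F(a,x)-h(x)-3\gamma\qquad(x\in X).
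\]
Approximate $F(\cdot,x)$ by Lemma~\ref{lem:cover} for the transpose, and round $h(x)\in[0,\Lambda]$ down to a multiple of $\gamma$. Then Lemma~\ref{lem:sample}(b) applies with $\sigma=2\gamma$, $J=L^*$ and $B=\Lambda/\gamma+1$. We obtain a sample of $s$ rows such that, for each $x$, fewer than $s/n$ of them have $F(a,x)\ge h(x)+7\gamma$. Any $n$ columns together exclude fewer than $s$ of these rows, so the sample is a list.

Linear programming finds $\mu$ or $\nu$. The property required of the sample can be checked directly, row by row in Case~1 and column by column in Case~2. We resample until it holds.
\end{proof}

\paragraph{The Tree.}
The data structure is a rooted tree whose nodes correspond to nonempty subsets of $A$, with $A$ at the root. We apply Lemma~\ref{lem:dich} at each node $V$.
\begin{itemize}
\item If it gives a cover $S$, the children of $V$ are the nonempty sets $V_x^+$ with $x\in S$.
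\item If it gives a list $R$, we store $R$. The children of $V$ are the nonempty sets $V_x^-$ for \emph{all} $x\in X$, held in an array indexed by $x$.
\end{itemize}
A query calls the procedure of Figure~\ref{fig} at the root.

\begin{figure}[htb]
\hrule\medskip
\begin{tabbing}
\hspace*{.25in}\=\hspace*{.25in}\=\kill
$\textsc{Visit}(V,Q)$\\
1.\>{\bf if} $V$ stores a cover {\bf then}\\
2.\>\>call $\textsc{Visit}(W,Q)$ for every child $W$ of $V$\\
3.\>{\bf else}\\
4.\>\>output the list stored at $V$\\
5.\>\>call $\textsc{Visit}(V_x^-,Q)$ for every $x\in Q$ with $V_x^-\ne\emptyset$
\end{tabbing}
\vspace{-0.15in}
\caption{The query procedure for a table.}\label{fig}
\medskip\hrule
\end{figure}

\paragraph{Correctness Analysis.}
Fix a row $a$, and let $V$ be a deepest visited node that contains $a$. Such a node exists because the root contains $a$. The node $V$ does not store a cover, since otherwise a visited child would contain $a$. For the same reason, $a\notin V_x^-$ for every $x\in Q$. In other words, $F(a,x)\ge h_V(x)$ on $Q$. The list output at $V$ contains a row $a'$ with
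\[
F(a',x)<h_V(x)+7\gamma\le F(a,x)+7\gamma\qquad\text{for all }x\in Q .
\]

\paragraph{Runtime Analysis.}
By Lemma~\ref{lem:drop}, the tree has depth at most $L$. A visited node makes $O(nL\log(2nL))$ recursive calls and outputs $O(nP\log(nP))$ rows. This gives the query time.

Each node has at most $m$ children, so there are at most $(m+1)^L$ nodes. To compute an online dimension, follow its definition. At each level we try at most $m^2$ pairs $(x,t)$, with $t$ an entry of column $x$, and the recursion has depth at most $L+1$. All predictions are thus computed in time $m^{O(L)}$. This completes the proof of Theorem~\ref{thm:table}.

\section{Computing Proxy Sets in a Metric}\label{sec:metric}

Fix $0<\eps\le1/2$ and put $\gamma=\eps/14$. For $o\in U$ and $\rho>0$, define the \emph{local table} $F_{o,\rho}$ by
\[
A=M\cap B(o,\rho),\qquad X=B(o,8\rho/\eps),\qquad F_{o,\rho}(a,x)=\max\{d(a,x)/\rho,\ 1/2\}.
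\]
Its entries are at most $9/\eps$.

\begin{theorem}\label{thm:metric}
Suppose that all local tables have online dimension at most $L$, and their transposes at most $L^*$, at margin $\gamma$. Put $P=L^*+\log(1/\eps)+2$. After expected preprocessing time $m^{O(L)}P^{O(1)}$, an $\eps$-proxy set for any $Q\subseteq U$ of size $n$ can be listed in deterministic time $(2nL)^{O(L)}P^{O(1)}$.
\end{theorem}

\paragraph{Algorithm Description.}
Consider all triples $(o,q,j)$, where $o\ne q$ are points of $U$ and $j$ is an integer with $|j|\le\log_2(8/\eps)$. For each triple, let $\rho=2^jd(o,q)$. If $F_{o,\rho}$ has at least one row, build the structure of Theorem~\ref{thm:table} for it, once for each query size $n\le m$.

Given $Q$, output $\nn(o)$ for every $o\in Q$. Then, for every triple with $o,q\in Q$, query its structure with $Q\cap X$ and output the answer.

\paragraph{Correctness Analysis.}
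Fix $a\in M$. Let $o$ be a point of $Q$ nearest to $a$, with ties broken by a fixed order, and let $r=d(a,o)$. Thus $d(a,q)\ge r$ for all $q\in Q$. Call $a$ \emph{ordinary} if some $q\in Q$ satisfies
\[
\eps r/4<d(o,q)\le4r/\eps .
\]

\begin{lemma}\label{lem:gap}
If $a$ is not ordinary, then $\nn(o)$ is an $\eps$-proxy for $a$.
\end{lemma}
\begin{proof}
We have $d(\nn(o),o)\le r$. If $d(o,q)\le\eps r/4$, then $d(\nn(o),q)\le(1+\eps/4)r\le(1+\eps)d(a,q)$. Otherwise $d(o,q)>4r/\eps$, so $d(a,q)\ge2r/\eps$. Then $d(\nn(o),q)\le d(a,q)+2r\le(1+\eps)d(a,q)$.
\end{proof}

\begin{lemma}\label{lem:ord}
If $a$ is ordinary, then the algorithm outputs an $\eps$-proxy for $a$.
\end{lemma}
\begin{proof}
Let $q$ witness that $a$ is ordinary. Choose $j$ so that $\rho=2^jd(o,q)$ lies in $[r,2r)$. Then $\eps/4\le2^j<8/\eps$, so the triple $(o,q,j)$ is queried, and $a$ is a row of its table. Let $a'$ be the row given by Theorem~\ref{thm:table}.

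For $x\in Q\cap X$ we have $d(a,x)>\rho/2$, so $F_{o,\rho}(a,x)=d(a,x)/\rho$. Therefore
\[
d(a',x)<d(a,x)+7\gamma\rho=d(a,x)+\eps\rho/2\le(1+\eps)d(a,x).
\]
For $x\in Q\setminus X$ we have $d(a,x)\ge7\rho/\eps$, while $d(a,a')\le2\rho$. So the same bound holds.
\end{proof}

\paragraph{Runtime Analysis.}
We build $O(m^3\log(1/\eps))$ structures and query $O(n^2\log(1/\eps))$ of them. Each is reached by indexing an array. Theorem~\ref{thm:metric} follows.

\medskip
The same analysis gives a counting statement, which we use in Section~\ref{sec:median}.

\begin{lemma}\label{lem:classes}
The ordinary centers for $Q$ can be split into $O(n^2\log(1/\eps))(2n+1)^L$ classes such that any two centers in one class are $\eps$-proxies for each other.
\end{lemma}
\begin{proof}
Classify a center by its triple $(o,q,j)$ from Lemma~\ref{lem:ord}, and by a function from Lemma~\ref{lem:cover} that approximates its row on $Q\cap X$. Let $a,b$ be in the same class. For $x\in Q\cap X$, their distances to $x$ both exceed $\rho/2$ and differ by less than $2\gamma\rho$. For $x\in Q\setminus X$, both are at least $7\rho/\eps$ and they differ by at most $2\rho$.
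\end{proof}

\section{Metrics of Bounded Online Dimension}

\subsection{Euclidean Space}

For a finite set $W$ in Euclidean space, let $\rad(W)$ be the radius of its smallest enclosing ball.

\begin{lemma}\label{lem:slab}
If nonempty sets $W_1,W_2\subseteq W$ lie on opposite sides of a slab of width $w$, then $\rad(W_i)^2\le\rad(W)^2-w^2/4$ for some $i\in\{1,2\}$.
\end{lemma}
\begin{proof}
Let $c$ be the center of the smallest ball enclosing $W$. It is at distance at least $w/2$ from one of the two closed halfspaces outside the slab. Projecting $c$ onto that halfspace reduces its squared distance to every point of the halfspace by at least $w^2/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
Consider $\ell_2$ first. Translate and scale so that $o=0$ and $\rho=1$. Lift each row $a$ to $\varphi(a)=(a,\|a\|^2)$, which has squared norm at most $2$.

Suppose that a pair $(x,t)$ makes both sets in~\eqref{eq:split} nonempty. Then $t\ge1/2$, and some row is within distance $t$ of $x$, so $\|x\|\le t+1\le3t$. The quantity
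\[
\|a-x\|^2=\langle\varphi(a),(-2x,1)\rangle+\|x\|^2
\]
is at most $t^2$ on the first set and at least $t^2+2t\gamma$ on the second. Since $\|(-2x,1)\|\le7t$, the lifted sets are separated by a slab of width $2\gamma/7$. By Lemma~\ref{lem:slab} and induction, $\odim(V)\le49\rad(\varphi(V))^2/\gamma^2$ for every nonempty $V$. We can therefore take $L=98/\gamma^2=O(1/\eps^2)$.

In the transpose, the lifted rows $\varphi(x)$ have norm $O(1/\eps^2)$, and the normals $(-2a,1)$ have norm at most $\sqrt5$. The slabs have width at least $\gamma/\sqrt5$, so $L^*=O(1/\eps^6)$. Theorem~\ref{thm:metric} now gives the claimed bounds.

For $1\le r<2$, the metric $d^{r/2}$ embeds isometrically into Hilbert space~\cite{Sch38}. Apply the Euclidean case to this metric with parameter $\eps/3$, and note that $(1+\eps/3)^{2/r}\le1+\eps$. The algorithm uses only distances, so the embedding need not be computed.
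\end{proof}

\subsection{Stable Metrics}

\begin{lemma}\label{lem:ladder}
For every stable family and every $\beta>0$ there is a constant $L$ with the following property. If $A,X$ are finite sets in a member of the family and $A\cup X$ has diameter at most $D$, then the table $F(a,x)=d(a,x)/D$ has online dimension at most $L$ at margin $\beta$.
\end{lemma}
\begin{proof}
Online dimension $\ell$ unfolds into a complete binary tree of height $\ell$. Each internal node has a label $(x,t)$, and each leaf is labeled by a row. The leaves below the left child of a node satisfy $F(a,x)\le t$, and those below its right child satisfy $F(a,x)\ge t+\beta$.

We use the Ramsey property of trees: if the internal nodes of a tree of height $ch$ are colored with $c$ colors, then the tree contains a monochromatic subtree of height $h$. Here edges of the subtree may be descending paths, and left and right are preserved. (More generally, height $h_1+\dots+h_c$ forces a subtree of height $h_i$ in some color $i$, by induction on the height using the color of the root.)

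We construct a sequence $(a_i,x_i)$. In round $i$, take any leaf $a_i$ of the current tree. Color each node $(x,t)$ by $\lfloor8F(a_i,x)/\beta\rfloor$, and pass to a monochromatic subtree. Let $x_i$ be the column at its root. On one side of this root, every leaf $a$ satisfies $|F(a,x_i)-F(a_i,x_i)|\ge\beta/2$. The part of the subtree on that side becomes the current tree.

A round divides the height by $O(1+1/\beta)$, so the number of rounds tends to infinity with $\ell$. For $i<j$, the construction gives
\[
|F(a_i,x_j)-F(a_i,x_i)|\le\beta/8,\qquad|F(a_j,x_i)-F(a_i,x_i)|\ge\beta/2 .
\]
Hence $|F(a_i,x_j)-F(a_j,x_i)|\ge3\beta/8$. By Ramsey's theorem, this difference has constant sign on a long subsequence. After exchanging the roles of the $a_i$ and the $x_i$ if necessary, we obtain a $(3\beta/8)$-ladder whose length tends to infinity with $\ell$. Stability therefore bounds $\ell$.
\end{proof}

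\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Replacing the entries of a table by their maximum with $1/2$ does not increase its online dimension. Indeed, a split into two nonempty sets has $t\ge1/2$, and is then the same split of the original table. The rows and columns of $F_{o,\rho}$ together have diameter at most $16\rho/\eps$. So Lemma~\ref{lem:ladder} with $\beta=\gamma\eps/16$ bounds both $L$ and $L^*$, and Theorem~\ref{thm:metric} applies.

It remains to check the three families. Scale each ladder so that $D=1$.

\emph{Doubling metrics.} A long enough ladder has indices $i<j$ with $d(a_i,a_j)<\beta/2$ and $d(x_i,x_j)<\beta/2$, by the pigeonhole principle. Then $|d(a_i,x_j)-d(a_j,x_i)|<\beta$, a contradiction.

\emph{The spaces $L_r$.} Krivine and Maurey~\cite{KM81} proved that bounded sequences in an $L_r$-space, $1\le r<\infty$, satisfy
\[
\lim_i\lim_j\|a_i-x_j\|=\lim_j\lim_i\|a_i-x_j\|
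\]
whenever both sides exist. Arbitrarily long $\beta$-ladders, translated into the unit ball, would give an infinite $\beta$-ladder in an ultraproduct of $L_r$-spaces. Such an ultraproduct is again an $L_r$-space~\cite{DK72}. On a subsequence both iterated limits exist, and they differ by at least $\beta$, a contradiction.

\emph{Minor-free graphs.} We use the tree cover theorem of~\cite{CCL24}. For every excluded minor and every $\xi>0$, each weighted graph that excludes the minor has a bounded number of tree metrics $d_T\ge d$ such that every pair of vertices satisfies $d_T\le(1+\xi)d$ in at least one of them.

Take a $\beta$-ladder and $\xi=\beta/2$, where we may assume $\beta\le1$. Color each pair $i<j$ by a tree with $d_T(a_j,x_i)\le d(a_j,x_i)+\beta/2$. By Ramsey's theorem, we may pass to a long subsequence, indexed $1,\dots,k$, that uses a single tree $T$. For $i<j$ we then have
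\[
d_T(a_i,x_j)\ge d_T(a_j,x_i)+\beta/2\qquad\text{and}\qquad d_T(a_j,x_i)\le2 .
\]
For $1<i<k$, the point $a_i$ is within $2$ of $x_1$ in $T$, and $x_i$ is within $2$ of $a_k$. Also $d_T(a_k,x_1)\le2$. These points thus have diameter at most $6$ in $T$ and form a $(\beta/12)$-ladder. Tree metrics embed isometrically into $L_1$, so $k$ is bounded.
\end{proof}

\section{Algorithm for $p$-center and Other Objectives}

Consider any objective of the form $\Phi\bigl((d(q,C))_{q\in Q}\bigr)$, where $\Phi\ge0$ is nondecreasing in each coordinate and $\Phi(\lambda v)\le\lambda^z\Phi(v)$ for all $\lambda\ge1$ and a constant $z$. Examples are $p$-center, $p$-median, $p$-means, all monotone norms, and their versions with outliers. The objective and $p$ may be chosen at query time.

\begin{corollary}\label{cor:obj}
In the setting of Theorem~\ref{thm:euclid}, the following hold.
\begin{enumerate}
\item[(a)] If $\Phi$ can be evaluated in polynomial time, then a $(1+\eps)^z$--approximation can be found in query time $(n/\eps)^{O(p/\eps^2)}$.
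\item[(b)] Any polynomial-time $\alpha$--approximation for instances with a given set of candidate centers yields an $\alpha(1+\eps)^z$--approximation in query time $(n/\eps)^{O(1/\eps^2)}$, for every $p$.
\end{enumerate}
For a stable family, the times are $n^{O_\eps(p)}$ and $n^{O_\eps(1)}$.
\end{corollary}
\begin{proof}
Compute a proxy set $M'$. Replacing each optimal center by its proxy increases each $d(q,C)$ by a factor of at most $1+\eps$. So the best solution inside $M'$ is a $(1+\eps)^z$--approximation. For (a), try all subsets of $M'$ of size at most $p$. For (b), run the given algorithm on $Q$ and $M'$.
\end{proof}

For instance, the recent $(1+2/e+\eps)$--approximation for metric $p$-median~\cite{OAI26} can be used in (b).

\section{Algorithm for $p$-median}\label{sec:median}

\begin{theorem}\label{thm:median}
With the preprocessing of Theorem~\ref{thm:stable}, a $p$-median query can be answered within factor $1+\eps$, with probability at least $2/3$, in time $\tilde O(np)+f(p,\eps)$. The function $f$ depends only on the stable family.
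\end{theorem}

We use a standard fact about sensitivity sampling~\cite{LS10,FL11}. From a constant-factor $p$-median solution, one can compute in time $O(np)$ a positive distribution $\pi$ on $Q$ such that
\begin{equation}\label{eq:sens}
d(q,C)\le O(p)\cdot\pi(q)\cdot\med(Q,C)
\end{equation}
for all $q\in Q$ and all sets $C$ of at most $p$ points of the metric. Such a solution, with centers in $Q$, can be found with probability $0.9$ in time $\tilde O(np)$~\cite{MP04}.

\paragraph{Algorithm Description.}
Let $N$ be $n$ plus the bound on the number of classes in Lemma~\ref{lem:classes}. Draw $s=O(p^2\eps^{-2}\log(2N))$ points $q_1,\dots,q_s$ from $\pi$, and define
\[
E(C)=\frac1s\sum_{i=1}^s\frac{d(q_i,C)}{\pi(q_i)} .
\]
Compute a proxy set for the sample, and find a subset of at most $p$ of its points that minimizes $E$. Finally, \emph{clean} this solution: replace each center that is not ordinary for $Q$ by the center $\nn(o)$ of Lemma~\ref{lem:gap}.

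\paragraph{Correctness Analysis.}
Every center in a cleaned solution is ordinary or equals $\nn(o)$ for some $o\in Q$. Up to mutual $\eps$-proxies, there are at most $N$ such centers. Fix representatives for them.

By~\eqref{eq:sens}, a Chernoff bound, and a union bound over at most $N^p$ sets, with probability $0.9$ we have $E(C)=(1\pm\eps)\med(Q,C)$ for all sets $C$ of at most $p$ representatives. It follows that $E(C)=(1\pm O(\eps))\med(Q,C)$ for every cleaned solution $C$.

Cleaning increases both $E$ and $\med$ by a factor of at most $1+\eps$. The cleaned optimum thus has $E\le(1+O(\eps))\mathrm{OPT}$. The same bound holds for the best solution in the proxy set of the sample, and then for its cleaned version. Hence the output has cost $(1+O(\eps))\mathrm{OPT}$, and we rescale $\eps$.

\paragraph{Runtime Analysis.}
Cleaning takes time $O(np)$. Since $s=O_\eps(p^2\log 2n)$, the search takes time $(p\log 4n)^{O_\eps(p)}$. This is at most $n+f(p,\eps)$, which proves Theorem~\ref{thm:median}.

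\section{Queries Outside $M$}

\begin{theorem}\label{thm:free}
Let $M\subset\R^D$ have $m$ points and aspect ratio $\Delta$. There is a randomized data structure of size $(m\log2\Delta)^{O(\eps^{-4}\log(1/\eps))}+O(D\eps^{-2}\log m)$ that, for each fixed $Q\subset\R^D$ of size $n$, lists an $\eps$-proxy set with probability at least $0.9$. The query time is
\[
O\bigl(n\,\eps^{-2}(D+\log(\Delta/\eps))\log m\bigr)+(n/\eps)^{O(1/\eps^2)} .
\]
\end{theorem}
\begin{proof}
It suffices to find an $O(\eps)$-proxy set for small $\eps$. If $n>m$, output $M$. Otherwise, a random linear map to dimension $k=O(\eps^{-2}\log m)$ preserves all distances in $M\cup Q$ within $1\pm\eps$, with probability $0.9$~\cite{JL84}. We work in the image, scaled so that the minimum distance in $M$ is $1$ and its diameter is at most $\Delta'=3\Delta$.

For each integer $i$ from $\lfloor\log_2\eps\rfloor$ to $\lceil\log_2(\Delta'/\eps)\rceil$, let $G_i$ be the set of points of the grid $(\eps2^i/\sqrt k)\mathbb Z^k$ within distance $2^i$ of $M$. By a volume bound, $|G_i|\le m\cdot O(1/\eps)^k$. Store these sets in hash tables, and apply Theorem~\ref{thm:euclid} to the universe $U=M\cup\bigcup_iG_i$ with centers $M$.

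For each $q\in Q$, find the first level $i$ at which the grid point nearest to $q$ belongs to $G_i$. Rounding at level $i$ moves $q$ by at most $\eps2^i/2$. There are three cases.
\begin{itemize}
\item No such level exists. Then $d(q,M)\ge\Delta'/(2\eps)$, so all centers are equally far from $q$ within a factor $1+2\eps$. Discard $q$.
\item The level is not the lowest. Failure at level $i-1$ gives $d(q,M)\ge2^i/4$. Replace $q$ by the grid point. This changes its distance to each center by a factor $1\pm2\eps$.
\item The level is the lowest. Then $q$ is within $2\eps$ of a center $z$, namely the stored nearest center of the grid point. Replace $q$ by $z$. A proxy for $z$ on the new query must equal $z$. For any other center $a$, we have $d(a,z)\ge1$, so a proxy $a'$ satisfies $d(a',q)\le(1+\eps)d(a,z)+2\eps\le(1+O(\eps))d(a,q)$.
\end{itemize}
A proxy set for the new query is therefore an $O(\eps)$-proxy set for $Q$. If all points were discarded, any one center suffices.
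\end{proof}

\section{Lower Bounds}

In the $\mathrm{OuMv}_t$ problem, one preprocesses a set $H\subseteq[N]^t$. Each query then gives sets $W_1,\dots,W_t\subseteq[N]$ and asks whether $W_1\times\dots\times W_t$ meets $H$. The $\mathrm{OuMv}_t$ hypothesis of Jin and Xu~\cite{JX22}, in the form that allows polynomial preprocessing, states that amortized query time $O(N^{t-\delta})$ is impossible for every $\delta>0$.

\begin{theorem}\label{thm:lower}
Let $0<\eps\le1/4$ and $t=\lfloor1/(15\eps^2)\rfloor$.
\begin{enumerate}
\item[(a)] For every $n\ge t+2$ there are Euclidean sets $Q\subseteq M$, with $|Q|=n$, for which every $\eps$-proxy set has at least $\binom nt$ points.
\item[(b)] If $t\ge2$ and the $\mathrm{OuMv}_t$ hypothesis holds, then no data structure with polynomial preprocessing answers Euclidean $1$-center queries $Q\subseteq M$ within factor $1+\eps$ in time $O(n^{t-\delta})\cdot m^{o(1)}$, for any $\delta>0$.
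\item[(c)] In general metrics, for every even $n\ge4$ and every factor $1+\eps'<2$, an $\eps'$-proxy set may need $\binom n{n/2}$ points.
\end{enumerate}
\end{theorem}
\begin{proof}
For a set $S$ of $t$ coordinates, let $a_S=t^{-1/2}\sum_{i\in S}e_i$. Let $q_i=-2e_i$. Then $\|q_i-q_j\|^2=8$ for $i\ne j$, and
\[
\|a_S-q_i\|^2=\begin{cases}5&i\notin S,\\5+4/\sqrt t&i\in S.\end{cases}
\]
By the choice of $t$ and $\eps$, both $8$ and $5+4/\sqrt t$ exceed $5(1+\eps)^2$.

(a) Let $Q=\{q_1,\dots,q_n\}$, and let $M$ consist of $Q$ and all $a_S$ with $S\subseteq[n]$. A point $a_{S'}$ with $S'\ne S$ is not a proxy for $a_S$, as any $i\in S'\setminus S$ shows. Neither is a point $q_j$, as any $i\notin S\cup\{j\}$ shows. So every $a_S$ belongs to the proxy set.

(b) View $H$ as a $t$-partite hypergraph on $tN$ vertices, and add two isolated vertices. Let $M$ consist of $q_i$ for every vertex $i$ and $a_S$ for every edge $S$. Then $m=N^{O(t)}$. Given a query, let $W$ be the union of its sets, taken in their respective parts, and put $Q=\{q_i:i\notin W\}$. Thus $2\le n=O(N)$.

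A center $a_S$ with $S\subseteq W$ has squared radius $5$. Every other center has squared radius greater than $5(1+\eps)^2$. So $W$ contains an edge exactly when the reported center is some $a_S$ with $S\subseteq W$.

(c) Take $n$ query points, and one further point $a_S$ for each set $S$ of $n/2$ of them. Put $a_S$ at distance $1$ from the members of $S$, and let all other distances be $2$. Then $a_S$ is the only point at distance less than $2$ from all of $S$.
\end{proof}

\end{document}
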